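\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Zb}{\mathcal{Z}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Confinement in two-dimensional adjoint QCD]{Confinement in
two-dimensional QCD with adjoint quarks of arbitrary mass}
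\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a two-dimensional lattice gauge theory with a compact connected
group, coupled to dynamical staggered quarks of mass $m>0$ on which a central
element $z$ acts trivially. The main example is $SU(N)$ with adjoint quarks.
We prove that Wilson loops charged under $z$ obey the area law for every value
of the mass and of the coupling, with a string tension that is bounded below,
in physical units, uniformly in the lattice spacing and in the volume. Thus
confinement holds in every continuum and infinite volume limit of the model.
The proof combines an integral formula for the quark determinant in terms of a
theta function, regularized by comparison with a model plane, and the
insertion of thick center vortices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, $\rho$ a finite-dimensional unitary
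representation of $G$, and $\chi$ an irreducible character. Dynamical quarks
will transform according to $\rho$, and a static test charge according to
$\chi$. We assume that some central element $z\in G$ of finite order satisfies
\begin{equation}\label{eq:center}
\rho(z)=\mathrm{Id},\qquad \chi(zh)=\omega\chi(h)\quad(h\in G),\qquad\omega\neq1.
\end{equation}
The main example is \emph{adjoint QCD}, in which $G=SU(N)$, $\rho$ is the
adjoint representation and $\chi$ is the trace. Nothing is lost by keeping
$G=SU(2)$ and $z=-1$ in mind.

Here is the model in brief; details are given in Section \ref{sec:setup}. Let
$\delta\le1\le L$ be integer powers of $2$. A gauge field $U$ assigns elements
of $G$ to the links of the torus $(\delta\Z/L\Z)^2$, and $U(\Gamma)$ denotes
its holonomy along a path $\Gamma$. Once the quarks are integrated out, the
law of $U$ is the probability measure
\begin{equation}\label{eq:mu}
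\mu(dU)\ \propto\ \det(D_U+m)^{N_f}\prod_{p}\nu_\delta(U(\partial p))\,dU.
\end{equation}
Here $D_U$ is the staggered Dirac operator, $p$ runs over the plaquettes, and
$dU$ is the product Haar measure. The weight $\nu_\delta$ is a probability
density on $G$, invariant under conjugation and inversion, such that
\begin{equation}\label{eq:action}
C_\nu^{-1}\delta^{-d}e^{-C_\nu|h|^2/\delta^2}\le\nu_\delta(h)\le
C_\nu\delta^{-d}e^{-|h|^2/(C_\nu\delta^2)},
\end{equation}
where $d=\dim G$ and $|h|$ is the distance to the identity in a bi-invariant
metric. For any fixed coupling $g>0$, this covers the Wilson action
$\nu_\delta(h)\propto\exp((g\delta)^{-2}\operatorname{Re}\operatorname{tr}h)$,
with the trace taken in a faithful representation, and the Villain action, for
which $\nu_\delta$ is the heat kernel at time $g^2\delta^2$. The continuum
limit corresponds to $\delta\to0$ with $g$ and $m$ fixed.

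We prove the following area law.

\begin{thm}\label{thm:main}
Assume \eqref{eq:center} and \eqref{eq:action}, and let $m>0$ and $N_f>0$.
There exist $\sigma,C,\delta_0>0$ such that
\begin{equation}\label{eq:main}
\bigl|\E_\mu\,\chi(U(\Gamma))\bigr|\le C\exp\bigl(-\sigma\Area(\Gamma)+C|\Gamma|\bigr)
\end{equation}
for all $\delta\le\delta_0$, all $L$, and every simple lattice loop $\Gamma$
contained in a square of side $L/2$. In this bound:
\begin{itemize}
\item the enclosed area $\Area(\Gamma)$ and the length $|\Gamma|$ are measured
in physical units, so that a plaquette has area $\delta^2$;
\item the constants depend only on $G,\rho,\chi,z,C_\nu,m$ and $N_f$, and in
particular not on $\delta$ or $L$.
\end{itemize}
\end{thm}

Since $G$ is compact, every sequence $\delta\to0$, $L\to\infty$ has a
subsequence along which the joint laws of the holonomies of dyadic horizontal
and vertical segments converge. We call the resulting laws \emph{continuum
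limits}.

\begin{cor}\label{cor:limit}
For the Wilson and the Villain actions, every continuum limit satisfies
\eqref{eq:main} for all simple loops made of dyadic segments. Its restriction
to any bounded square has a square integrable density with respect to the
planar Yang--Mills measure.
\end{cor}

The second assertion rules out degenerate limits, such as independent
Haar distributed holonomies.

The area law is Wilson's criterion for confinement \cite{Wi}. Without quarks,
the two-dimensional theory is exactly solvable \cite{Dr,Le}, and
\eqref{eq:main} is immediate. Dynamical quarks destroy the solvability, and
they can also destroy confinement. Gross, Klebanov, Matytsin and Smilga
\cite{GKMS} argued that massless adjoint quarks screen a fundamental test
charge in spite of \eqref{eq:center}, and that a mass restores a positive
string tension. This prediction has since been studied by means of anomalies,
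non-invertible symmetries, expansions in the mass and numerics; see
\cite{CJTU,KORS,DKP}. Its abelian prototype, the confinement of fractional
charges in the massive Schwinger model, goes back to Coleman, Jackiw and
Susskind \cite{CJS}.

At a fixed lattice spacing, there are several rigorous approaches.
Osterwalder and Seiler \cite{OS} treated strong bare coupling. Mack \cite{Ma}
and Fr\"ohlich \cite{Fr} proved confinement in two dimensions, at any bare
coupling, in the presence of scalar matter that does not feel the center.
These arguments exploit center vortices that occupy a single plaquette. The
resulting lower bound on the tension has order
$\delta^{-2}\exp(-c(g\delta)^{-2})$, and it vanishes in the continuum limit.
Mack and Petkova \cite{MP} proposed to use thick vortices instead, and derived
a sufficient condition for confinement in terms of their free energy.
Chatterjee \cite{Cha} gave another sufficient condition, based on unbroken
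center symmetry.

In the continuum, the abelian theories are well understood thanks to the work
of Fr\"ohlich and Seiler \cite{FS} and of Brydges, Fr\"ohlich and Seiler
\cite{BFS}; see also \cite{Se,CC,BCCKM}. Klimek and Kondracki \cite{KK}
sketched a construction of the functional measure for $SU(2)$ with fermions.
Recently, Dang and Nohra \cite{DN} proved universality of the pure Yang--Mills
measure on compact surfaces, and Bringmann, Cao, Hairer and Zhao \cite{BCHZ}
constructed the non-abelian Yang--Mills--Higgs measure. We know of no earlier
proof of an area law that survives the continuum limit in a non-abelian theory
with dynamical fermions, for any range of the mass.

Theorem \ref{thm:main} goes beyond these results in three respects. First, the
tension is uniform in the lattice spacing. Second, there is no small
parameter: the ratio $m/g$ is arbitrary, and no decay of correlations is
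assumed. Third, the group, the representation and the plaquette action are
general.

Our starting point is the method by which Izyurov and Khristoforov \cite{IK}
found the asymptotics of determinants of Laplacians twisted by flat
connections. They express $\log\det$ as an integral of a theta function over
scales. At small scales they subtract the contribution of a model surface that
agrees locally with the given one, and at large scales they use a spectral
gap. We apply this scheme to a random connection that is far from flat. The
model surface is now the plane carrying the pure gauge field, and we subtract
the \emph{expectation} of its theta function. The gap is supplied by the mass.
The outcome is the key formula of Proposition \ref{prop:key}, which turns the
determinant into an interaction on a lattice of \emph{unit} mesh, with
exponential moments that are uniform in $\delta$. We then insert vortices of
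unit thickness, in the spirit of \cite{MP}. A positive fraction of them turn
out to be conditionally independent and non-degenerate, and each of those
reduces the Wilson loop by a constant factor.

Several other tools are borrowed. We replace the heat kernel by the polynomial
kernels of Bauerschmidt's finite range decomposition \cite{Bau}. The gauge used
at small scales is a variant of Chevyrev's dyadic gauge \cite{Ch}. The large
scales are expanded over chains of unit squares, as in the random walk
expansions of Balaban \cite{Bal}, and these chains are decoupled by bond
variables of the Edwards--Sokal type \cite{ES}. Proposition \ref{prop:apriori}
plays the role of Ruelle's probability estimates \cite{Ru}.

Let us also say what is not proved. We do not study the uniqueness of the
continuum limit, and our lower bound on $\sigma$ is far from the predicted
values. A staggered field describes two Dirac flavors, hence four Majorana
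flavors in a real representation. The theory with one Majorana flavor
considered in \cite{GKMS} corresponds to $N_f=\frac14$ under the usual rooting
prescription. The theorem covers this value of $N_f$, but we do not justify
the prescription.

\section{Gauge fields, Dirac operators and theta functions}\label{sec:setup}

Throughout, $c$ and $C$ denote positive constants independent of $\delta$ and
$L$, and $\nu=\nu_\delta$. We write $\langle t\rangle=(1+|t|^2)^{1/2}$, and we
use $\|\cdot\|_p$ for the $L^p$ norms of random variables and
$\|\cdot\|_{S_p}$ for the Schatten norms. Distances in the plane are taken in
the sup-norm.

A gauge field satisfies $U(v',v)=U(v,v')^{-1}$, and holonomies are products
ordered from left to right. Let $\P$ be the \emph{pure gauge measure} on the
torus, that is, \eqref{eq:mu} without the determinant. For a lattice square
$Q$ in the plane, $\prod_{p\subset Q}\nu(U(\partial p))\,dU$ is a probability
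measure. These measures are consistent and define the \emph{planar measure}
$\P_0$, with expectation $\E_0$.

We use the following standard facts \cite{Dr,Le}. If a topological disc $f$
consists of $k$ plaquettes, then integrating
$\prod_{p\subset f}\nu(U(\partial p))$ over the links interior to $f$ gives
the convolution power $\nu^{*k}(U(\partial f))$. Under $\P_0$, the holonomy
$U(\partial f)$ has density $\nu^{*k}$, and the restrictions of $U$ to
disjoint closed squares are independent. The proofs of the two lemmas of this
section are postponed to Section \ref{sec:lemmas}.

\begin{lem}[Convolution powers]\label{lem:conv}
\textup{(a)} There is $a_0$ such that $\frac12\le\nu^{*k}\le\frac32$ whenever
$k\delta^2\ge a_0$.

\textup{(b)} For every $a$ there is $C$ such that, if $h$ has density
$\nu^{*k}$ with $k\delta^2\le a$, then $\||h|\|_p\le Cp^{3/2}\sqrt k\,\delta$
for all $p\ge2$.
\end{lem}

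Multiplying the unit of length by a power of $2$ changes neither $\mu$ nor the
form of the assertions to be proved. We therefore assume from now on that
$a_0\le1$ and $m\ge m_0$, where $m_0\ge8$ is an absolute constant fixed in
Section \ref{sec:key}. We also assume that $\delta\le\frac14$, that
$\delta m\le1$, and that $L$ is large.

Let $Q^+$ be a lattice square in the torus, and let $Q$ be a closed lattice
square in its interior such that $Q^+\setminus Q$ has area at least $1$.
Condition $\P$ on all the links that are not interior to $Q^+$. Cutting the
annulus $Q^+\setminus Q$ into a disc, we see that the links of $Q$ have density
\begin{equation}\label{eq:markov}
\frac{\int_G\nu^{*k}\bigl(U(\partial Q)^{-1}u\,U(\partial Q^+)u^{-1}\bigr)\,du}
{\nu^{*k^+}(U(\partial Q^+))}\le3
\end{equation}
with respect to $\P_0$. Here $k$ and $k^+$ count the plaquettes of
$Q^+\setminus Q$ and of $Q^+$. Several squares $Q^+$ with disjoint interiors
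are conditionally independent given the links interior to none of them.

The \emph{staggered Dirac operator} $D=D_U$ acts on functions with values in
the space of $\rho$ by
\begin{equation}\label{eq:dirac}
(Df)(v)=\frac1{2\delta}\sum_{k=1,2}\ \sum_{\pm}\pm\,\eta_k(v)\,
\rho\bigl(U(v,v\pm\delta e_k)\bigr)f(v\pm\delta e_k),
\end{equation}
where $\eta_1=1$ and $\eta_2(v)=(-1)^{v_1/\delta}$. The operator $H=iD$ is
Hermitian, its norm is at most $2/\delta$, and it anticommutes with
$(-1)^{(v_1+v_2)/\delta}$. Hence $\det(D+m)=\det(H^2+m^2)^{1/2}>0$. Passing
from $(\rho,N_f)$ to $(\rho\oplus\bar\rho,N_f/2)$ does not change $\mu$, so we
may assume that
\begin{equation}\label{eq:traceless}
\operatorname{tr}d\rho(a)=0\quad\text{for all $a$ in the Lie algebra of $G$}.
\end{equation}
We put $\Delta=\delta^2(H^2+m^2)/16$. The spectrum of $\Delta$ lies in
$[\delta^2m^2/16,\frac12]$. The matrix entries of a polynomial of degree $k$
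in $\Delta$ are sums over lattice paths of length at most $2k\delta$.

Fix an even Schwartz function $\psi\ge0$, not identically zero, whose Fourier
transform is supported in $[-1,1]$. Let $\phi$ be the multiple of
$\psi*\langle\cdot\rangle^{-10}$ with $\phi(0)=1$. Then $\hat\phi$ is
continuous and supported in $[-1,1]$, and by the Paley--Wiener theorem
\begin{equation}\label{eq:phi}
\phi(t)\asymp\langle t\rangle^{-10},\qquad
|\phi(t+iy)|\le Ce^{|y|}\langle t\rangle^{-10},\qquad t,y\in\R.
\end{equation}
Following \cite{Bau}, define, for $\tau\ge2$ and $x=\sin^2\theta\in[0,1]$,
\[
W_\tau(x)=\sum_{k\in\Z}\phi\bigl(\tau(\theta-\pi k)\bigr).
\]

\begin{lem}[Integral formula]\label{lem:W}
The function $W_\tau$ is a polynomial in $x$ of degree less than $\tau/2$, and
$W_\tau(x)\asymp\langle\tau\sqrt x\rangle^{-10}$ on $[0,1]$, with absolute
constants. Moreover, there is a constant $c_\phi\in\R$ such that
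\begin{equation}\label{eq:log}
\frac12\log x=c_\phi-\int_2^\infty W_\tau(x)\,\frac{d\tau}{\tau},\qquad0<x\le1.
\end{equation}
\end{lem}

For a set $B$ and a length $\ell\ge2\delta$, we define the \emph{local theta
function}
\[
\Theta_B(\ell)=\Tr\bigl[\one_B\,W_{\ell/\delta}(\Delta)\bigr]\ge0.
\]
It is a substitute for the heat trace over $B$ at time $\ell^2$. It is gauge
invariant, and it depends only on the values of $\rho(U)$ on the links within
distance $\ell/2$ of $B$. Thus it makes sense under $\P_0$ as well. By Lemma
\ref{lem:W} and the functional calculus,
\begin{equation}\label{eq:monotone}
\Theta_B(\ell)\le C\,\Theta_B(\ell')\qquad\text{whenever }2\delta\le\ell'\le2\ell.
\end{equation}

\section{The key formula for the quark determinant}\label{sec:key}

A \emph{cell} is a half-open unit square with integer corners. We write
$s\sim s'$ if the closures of the cells $s$ and $s'$ meet, allowing $s=s'$. A
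\emph{chain} of length $|\alpha|=k\ge0$ is a sequence of cells
$\alpha=(s_0,\dots,s_k)$ with $s_{i-1}\sim s_i$. There are $9^k$ such chains
starting from a given cell. We denote by $\Nb(\alpha)$ the closed
$2$-neighborhood of the union of the cells of $\alpha$, and we identify a cell
with a chain of length zero. Put
\begin{equation}\label{eq:XY}
X_s=\int_{2\delta}^{1/2}\bigl(\Theta_s(\ell)-\E_0\Theta_s(\ell)\bigr)\frac{d\ell}{\ell},
\qquad Y_s=1+|X_s|+\sum_{s'\sim s}\Theta_{s'}(\tfrac12).
\end{equation}
These are functions of $\rho(U)$ on the links in $\Nb(s)$.

Fix $\kappa=\frac1{200}$. A \emph{$K$-admissible potential} is a sum
$\Phi=\sum_\alpha\Phi_\alpha$ over all chains, in which each $\Phi_\alpha$ is
a real function of $\rho(U)$ on the links in $\Nb(\alpha)$, and
\begin{equation}\label{eq:admissible}
|\Phi_\alpha|\le K\kappa^{|\alpha|}\,Y_{s_0}.
\end{equation}
We denote by $\P_\Phi$ the probability measure proportional to $e^\Phi\,d\P$,
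and by $\E_\Phi$ its expectation.

\begin{prop}[Key formula]\label{prop:key}
There is $K$, independent of $\delta$ and $L$, and there is a $K$-admissible
potential $\Phi$ such that
\[
N_f\log\det(D+m)=\mathrm{const}+\sum_\alpha\Phi_\alpha ,
\]
where the constant does not depend on $U$. In particular, $\mu=\P_\Phi$.
\end{prop}

\begin{proof}
Put $\tau_0=1/(2\delta)$ and $I(x)=\int_{\tau_0}^\infty W_\tau(x)\,d\tau/\tau$.
We apply \eqref{eq:log} to $\Delta$, split the integral at $\tau_0$, and
subtract the planar expectation from the first part. This gives
\begin{equation}\label{eq:split}
\log\det(D+m)=\mathrm{const}-\sum_sX_s-\Tr I(\Delta).
\end{equation}
It remains to expand the last term.

By Lemma \ref{lem:W}, $I(x)+\frac12\log x$ is a polynomial of degree less than
$\tau_0/2$. Hence so is $I_1(x):=-xI'(x)$. Differentiating the series for
$W_\tau$ and then integrating in $\tau$, we find
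\[
\partial_\theta I=-\sum_k\frac{\phi(\tau_0(\theta-\pi k))}{\theta-\pi k}.
\]
Since $I_1=-\frac12\tan\theta\,\partial_\theta I$ and
$|\sin\theta|\le|\theta-\pi k|$, it follows that
\begin{equation}\label{eq:I1}
|I_1(x)|\le\frac{W_{\tau_0}(x)}{2\sqrt{1-x}}.
\end{equation}

Next, let $q(x)=W_{\tau_0}(x)/W_{\tau_0}(0)$, and note that
$W_{\tau_0}(0)\ge1$. For $x\in[\delta^2m^2/16,1]$, we have
$\tau_0\sqrt x\ge m/8$. We can therefore fix an absolute constant $m_0\ge8$ so
that $0\le q(x)\le\kappa$ on this interval. For $t\in[0,1]$, put
$x_t=x+t(1-x)$ and
\[
q_t(x)=q(x_t),\qquad N_t(x)=(1-x)\,I_1(x_t)\,\frac{1-q(x_t)}{x_t}.
\]
As $q(0)=1$, both are polynomials in $x$, of degree less than $\tau_0$. On the
spectrum of $\Delta$, we have
\begin{equation}\label{eq:geometric}
I(x)-I(1)=\int_0^1(1-x)\frac{I_1(x_t)}{x_t}\,dt
=\sum_{k\ge0}\int_0^1N_t(x)\,q_t(x)^k\,dt.
\end{equation}
Moreover, by \eqref{eq:I1}, Lemma \ref{lem:W} and $\tau_0\sqrt x\ge1$,
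\begin{equation}\label{eq:Nt}
\int_0^1|N_t(x)|\,dt\le\int_x^1\frac{W_{\tau_0}(u)}{2u\sqrt{1-u}}\,du
\le C\,W_{\tau_0}(x).
\end{equation}

Write $N_t$ and $q_t$ also for the operators $N_t(\Delta)$ and $q_t(\Delta)$.
Their entries are sums over paths of length less than $1$, so they connect
only cells with $s\sim s'$. Inserting $\sum_s\one_s$ between the factors in
\eqref{eq:geometric}, we obtain
$\Tr I(\Delta)=\mathrm{const}+\sum_\alpha\Psi_\alpha$, where
\[
\Psi_\alpha=\operatorname{Re}\int_0^1
\Tr\bigl[\one_{s_0}N_t\,\one_{s_1}q_t\,\one_{s_2}q_t\cdots\one_{s_k}q_t\bigr]\,dt .
\]
For $k=0$, the integrand is $\Tr[\one_{s_0}N_t]$. The term $\Psi_\alpha$
depends only on $\rho(U)$ in $\Nb(\alpha)$. We have $\|q_t\|\le\kappa$ and
\[
\|\one_{s_0}N_t\one_{s_1}\|_{S_1}\le
\tfrac12\Tr\bigl[(\one_{s_0}+\one_{s_1})|N_t|\bigr].
\]
Thus \eqref{eq:Nt} gives $|\Psi_\alpha|\le C\kappa^kY_{s_0}$, and the sum over
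chains converges absolutely. We put $\Phi_\alpha=-N_f\Psi_\alpha$ for $k\ge1$,
and $\Phi_s=-N_f(\Psi_s+X_s)$.
\end{proof}

It is essential for Section \ref{sec:proof} that the terms decay exponentially
in the \emph{number of cells} on which they depend. Decay in the diameter
alone would give, at best, a perimeter law.

\section{Local contributions}\label{sec:local}

In this section we work under $\P_0$, and we show that $Y_s$ has exponential
moments uniformly in $\delta$.

A \emph{dyadic square} is a set $B=v+[0,b)^2$ with
$b\in\{2\delta,4\delta,\dots,\frac12\}$ and $v\in b\Z^2$. We put
$\hat B=v+[-b,3b]^2$. The dyadic squares of a given side fall into $64$
\emph{classes}, according to $v$ modulo $8b$. Within a class, the squares
$\hat B$ are disjoint, and hence carry independent fields. Let $\Theta^0_B$ be
the value of $\Theta_B$ for the trivial field $U\equiv1$.

At scale $b$, the gauge field is a perturbation of size $b$ of the trivial
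one. The following lemma, proved in Section \ref{sec:lemmas}, says that the
theta function responds to it only at the second order.

\begin{lem}[Comparison with the trivial field]\label{lem:local}
There is $c_*\in(0,1)$ with the following property. For each dyadic square $B$
of side $b$, there is a function $Z_B\ge0$ of the links in $\hat B$ such that
$\|Z_B\|_p\le Cbp^2$ for all $p\ge2$, and
\[
|\Theta_B(\ell)-\Theta^0_B(\ell)|\le CZ_B^2\qquad\text{on the event }\{Z_B\le c_*\}
\]
for all $\ell\in[b/2,b]$ with $\ell\ge2\delta$. For these $\ell$, one also has
$\Theta_B^0(\ell)\le C$.
\end{lem}

\begin{prop}\label{prop:expmoment}
For every $\lambda>0$ there is $C_\lambda$ such that
$\E_0\exp(\lambda Y_s)\le C_\lambda$.
\end{prop}

\begin{proof}
By Markov's inequality, optimized over $p$,
\begin{equation}\label{eq:tail}
\P_0(Z_B>t)\le C\exp\bigl(-c\sqrt{t/b}\bigr).
\end{equation}
Call $B$ \emph{irregular} if $Z_B>c_*$. Let $M_B$ be the number of irregular
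dyadic squares contained in $B$, including $B$ itself. A square of side
$b_k=2^{-k}b$ is irregular with probability at most
$p_k=C\exp(-cb_k^{-1/2})$, so that
\[
\|M_B\|_4\le\sum_k4^kp_k^{1/4}\le Cb^2.
\]
We also split $M_B$ according to $k$ and to the class, and apply H\"older's
inequality with exponents $C2^{k/8}$. By independence within each class,
\begin{equation}\label{eq:MB}
\log\E_0\exp(\lambda b^{-1/8}M_B)\le
\sum_k4^kp_k\exp\bigl(C\lambda b_k^{-1/8}\bigr)\le C_\lambda.
\end{equation}

Starting from $B$, split each irregular square into four, and stop at the
squares that are regular or have side $2\delta$. This partitions $B$ into at
most $1+3M_B$ squares $B'$. If $B'$ has side $b'$, then
$\Theta_{B'}(b')\le C$: this follows from Lemma \ref{lem:local} when $B'$ is
regular, and it is trivial when $b'=2\delta$. By \eqref{eq:monotone},
\begin{equation}\label{eq:stopping}
\Theta_B(\ell)\le C(1+M_B),\qquad\ell\in[b/2,b],\ \ell\ge2\delta.
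\end{equation}
Together with \eqref{eq:MB}, this shows that $\Theta_s(\frac12)$ has all
exponential moments, uniformly in $\delta$.

We turn to $X_s$. Lemma \ref{lem:local} and \eqref{eq:stopping} give
\[
|\Theta_B(\ell)-\Theta_B^0(\ell)|\le CS_B,\qquad S_B:=\min\{Z_B,1\}^2+M_B.
\]
We have $\|S_B\|_4\le Cb^2$. Since
$b^{-1/8}\min\{Z_B,1\}^2\le(Z_B/b)^{1/8}$, the bounds \eqref{eq:tail} and
\eqref{eq:MB} yield $\E_0\exp(\lambda b^{-1/8}S_B)\le C_\lambda$. Using
$e^y\le1+y+y^2e^{|y|}$ and the Cauchy--Schwarz inequality, we get
\[
\E_0\exp\bigl(t(\Theta_B(\ell)-\E_0\Theta_B(\ell))\bigr)\le\exp(C_\lambda t^2b^4),
\qquad|t|\le\lambda b^{-1/8}.
\]
A cell consists of $b^{-2}$ squares of side $b$. H\"older's inequality over
the $64$ classes and independence within each class give, for
$2\delta\le\ell\le\frac12$,
\[
\E_0\exp\bigl(\pm\lambda\ell^{-1/8}(\Theta_s(\ell)-\E_0\Theta_s(\ell))\bigr)
\le\exp(C_\lambda\ell^{2-1/4})\le C_\lambda'.
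\]
The measure $\ell^{1/8}d\ell/\ell$ on $(0,\frac12]$ is finite. Jensen's
inequality with respect to this measure bounds $\E_0e^{\pm\lambda X_s}$, and
the proposition follows.
\end{proof}

\section{A priori bounds for the interacting measure}\label{sec:apriori}

We now transfer the estimates from $\P_0$ to $\P_\Phi$, at a cost that does
not depend on the volume. The potential need not be small.

\begin{prop}\label{prop:apriori}
Let $\Phi$ be a $K$-admissible potential.

\textup{(a)} If $0\le\lambda_s\le\lambda$ for all cells $s$, then
\[
\E_\Phi\exp\Bigl(\sum_s\lambda_sY_s\Bigr)\le\exp\Bigl(C(K,\lambda)\sum_s\lambda_s\Bigr).
\]

\textup{(b)} Let $Q_1^+,\dots,Q_j^+$ be squares of integer side $R$,
$4\le R<L$, with integer corners and disjoint interiors. Let $Q_i$ be the
square of side $R/2$ concentric with $Q_i^+$, and let $f_i\ge0$ be a function
of the links of $Q_i$. Then
\[
\E_\Phi\prod_{i=1}^jf_i\le e^{C(K)R^2j}\prod_{i=1}^j(\E_0f_i^2)^{1/2}.
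\]
\end{prop}

\begin{proof}
Let $S$ be a union of closed cells, of total area $|S|$. Let $\Phi^S$ be the
potential obtained by deleting the terms for which $\Nb(\alpha)$ meets $S$. It
is again $K$-admissible. The number of chains of length $k$ for which
$\Nb(\alpha)$ meets $S$ is at most $C(k+1)9^k|S|$. Therefore,
\[
|\Phi-\Phi^S|\le\sum_sa_sY_s,\qquad0\le a_s\le2K,\qquad\sum_sa_s\le CK|S|,
\]
with deterministic coefficients $a_s$. For $f\ge0$, write
$\E_\Phi f=\E_{\Phi^S}[fe^{\Phi-\Phi^S}]/\E_{\Phi^S}[e^{\Phi-\Phi^S}]$. The
Cauchy--Schwarz inequality in the numerator and Jensen's inequality in the
denominator give
\begin{equation}\label{eq:removal}
\E_\Phi f\le\bigl(\E_{\Phi^S}f^2\bigr)^{1/2}
\Bigl(\E_{\Phi^S}e^{2\sum a_sY_s}\Bigr)^{1/2}
\exp\Bigl(\E_{\Phi^S}\sum a_sY_s\Bigr).
\end{equation}
Since $\Phi^S$ does not depend on the links in $S$, the conditional bound
\eqref{eq:markov} holds under $\P_{\Phi^S}$ for squares $Q^+\subset S$.

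We first claim that
\begin{equation}\label{eq:first}
\E_\Phi Y_s\le C(K).
\end{equation}
Let $a=a(K)$ be the above bound on $\sum_sa_s$ when $|S|=49$, and let
$\lambda=4a$. Denote by $M$ the supremum of $\log\E_\Phi e^{\lambda Y_s}$ over
all cells and all $K$-admissible potentials. For fixed $\delta$ and $L$, the
variables $Y_s$ are bounded, so $M<\infty$. Apply \eqref{eq:removal} with
$f=e^{\lambda Y_s}$, taking for $S$ the square of side $7$ concentric with
$\Nb(s)$. The first factor is at most $C_\lambda$, by \eqref{eq:markov} and
Proposition \ref{prop:expmoment}. Each of the other two is at most
$e^{aM/\lambda}$, by H\"older's and Jensen's inequalities respectively. Hence
$M\le\log C_\lambda+M/2$, which proves \eqref{eq:first}.

For $t\in[0,1]$, the potential $\Phi_t=\Phi+t\sum_s\lambda_sY_s$ is
$(K+\lambda)$-admissible, and
\[
\frac d{dt}\log\E_\Phi\exp\Bigl(t\sum_s\lambda_sY_s\Bigr)
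=\sum_s\lambda_s\,\E_{\Phi_t}Y_s.
\]
Thus (a) follows from \eqref{eq:first}. For (b), apply \eqref{eq:removal} with
$S=\bigcup_iQ_i^+$. The first factor is at most
$\prod_i(3\E_0f_i^2)^{1/2}$, by \eqref{eq:markov} and conditional
independence. The other two are at most $e^{C(K)R^2j}$, by (a) and
\eqref{eq:first}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Phi$ and $K$ be as in Proposition \ref{prop:key}. We will choose a power
of two $R\ge64$, and after that a number $T>4$, both independent of $\delta$,
$L$ and $\Gamma$. Until they are chosen, the constants $C$ do not depend on
$R$ or $T$, and the constants $C_R$ do not depend on $T$. We may assume that
$L\ge8R$, since otherwise $\Area(\Gamma)$ is bounded.

Divide the torus into square \emph{tiles} of side $R$. The \emph{box} of a
tile is the closed cell $B$ whose lower left corner is the center of the tile.
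We denote by $Q_B$ the square of side $R/2$ concentric with the tile, and we
mark a plaquette $p_B\subset B$. Let $n$ be the number of tiles that lie
strictly inside $\Gamma$, and let $B_1,\dots,B_n$ be their boxes. Then
\[
n\ge R^{-2}\Area(\Gamma)-C(1+|\Gamma|).
\]
As $\Gamma$ is contained in a square of side $L/2$, at least $n$ tiles lie
strictly outside $\Gamma$. Choose $n$ of them, with boxes $B_1',\dots,B_n'$.
From now on, a box means one of these $2n$ boxes. It suffices to bound
$|\E_\mu\chi(U(\Gamma))|$ by a quantity that decays exponentially in $n$.
Reversing $\Gamma$ conjugates the expectation, so we orient $\Gamma$
counterclockwise.

\subsection{Inserting the vortices}

Join $p_{B_i}$ to $p_{B_i'}$ by a simple path on the dual lattice. Multiply
the links crossed by this path by $z^{\pm1}$, the sign being determined by the
direction of the crossing. With the appropriate choice of the signs, this
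operation multiplies $U(\partial p_{B_i})$ and $U(\Gamma)$ by $z$ and
$U(\partial p_{B_i'})$ by $z^{-1}$. It leaves the other plaquettes, the Haar
measure and $\rho(U)$ unchanged.

For $w\in\{0,1\}^n$, let $\mu^w$ be defined by \eqref{eq:mu} with the weights
at the marked plaquettes replaced by
\[
\nu\bigl(z^{w_i}U(\partial p_{B_i})\bigr)\quad\text{and}\quad
\nu\bigl(z^{-w_i}U(\partial p_{B_i'})\bigr),\qquad i=1,\dots,n.
\]
Performing the above operation for each $i$ with $w_i=1$ maps $\mu^w$ to
$\mu$, and shows that the normalizing constant of $\mu^w$ does not depend on
$w$. Let $\hat\mu$ be the law of the pair $(w,U)$, where $w$ is uniform and
$U$ has law $\mu^w$. Then
\begin{equation}\label{eq:twist}
\E_\mu\chi(U(\Gamma))=\E_{\hat\mu}\bigl[\omega^{w_1+\dots+w_n}\chi(U(\Gamma))\bigr].
\end{equation}
Call a function of $U$ \emph{blind} if it does not change when the links are
multiplied by arbitrary powers of $z$. Blind functions, such as $Y_s$ and
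$\Phi_\alpha$, have the same joint law under $\hat\mu$ as under $\mu$.

\subsection{Decoupling the boxes}

Call a chain \emph{long} if $|\alpha|\ge R/8$, and \emph{short} otherwise. For
a long chain, put
\[
t_\alpha=K(e\kappa)^{|\alpha|},\qquad J_\alpha=\one\{Y_{s_0}\le e^{|\alpha|}\}.
\]
If $J_\alpha=1$, then $|\Phi_\alpha|\le t_\alpha$ by \eqref{eq:admissible}.
Hence $f_\alpha:=e^{\Phi_\alpha}-e^{-t_\alpha}J_\alpha$ is non-negative.

Given $(w,U)$, declare each long chain, independently, to be \emph{closed}
with probability $e^{-t_\alpha-\Phi_\alpha}J_\alpha$, and \emph{open}
otherwise. We keep the notation $\hat\mu$ for the extended measure. For fixed
$\delta$ and $L$, the $Y_s$ are bounded and $\sum_\alpha t_\alpha<\infty$, so
the set $\Op$ of open chains is almost surely finite. In the joint density of
$(w,U,\Op)$, the factor $e^{\Phi_\alpha}$ is replaced by $f_\alpha$ for open
chains and by $e^{-t_\alpha}J_\alpha$ for closed ones.

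A chain $\alpha$ \emph{touches} a box $B$ if $\Nb(\alpha)\cap B\ne\emptyset$.
An index $i$ is \emph{free} if no open chain touches $B_i$ or $B_i'$. For a box
$B$, we introduce three functions:
\begin{itemize}
\item $\Phi_B$ is the sum of $\Phi_\alpha$ over the short chains that touch $B$;
\item $J_B^{\Op}$ is the product of $J_\alpha$ over the closed chains whose
first cell touches $B$;
\item $J_B^*$ is the indicator of the event that $Y_s\le e^{R/8}$ for all
cells $s$ that touch $B$.
\end{itemize}
All three depend only on the links of $Q_B$, for a given $\Op$, and
$J_B^*\le J_B^{\Op}\le1$. For a function $f$ of the links of $Q_B$ and
$j\in\Z$, put
\[
\Zb_B(f,j)=\int f(U)\,\nu\bigl(z^jU(\partial p_B)\bigr)
\prod_{p\subset B,\ p\ne p_B}\nu(U(\partial p))
\prod_{e\text{ interior to }B}dU(e).
\]

Now condition on $\Op$, on the $w_i$ with $i$ not free, and on all the links
except those interior to the boxes $B_i,B_i'$ with $i$ free. This determines
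$U(\Gamma)$. The factors $f_\alpha$ of the open chains do not depend on the
remaining variables. Each short chain, and each indicator $J_\alpha$, involves
at most one box. Consequently, the $w_i$ with $i$ free are conditionally
independent, and $w_i$ takes the value $j\in\{0,1\}$ with probability
proportional to
\begin{equation}\label{eq:weights}
\Zb_{B_i}\bigl(e^{\Phi_{B_i}}J^{\Op}_{B_i},\,j\bigr)\;
\Zb_{B_i'}\bigl(e^{\Phi_{B_i'}}J^{\Op}_{B_i'},\,-j\bigr).
\end{equation}

Call a box $B$ \emph{good} if, for every $j\in\Z$,
\[
\Zb_B\bigl(e^{\Phi_B},j\bigr)\le T\qquad\text{and}\qquad
\Zb_B\bigl(e^{\Phi_B}J^*_B,j\bigr)\ge T^{-1},
\]
and \emph{bad} otherwise. This property is determined by the links of $Q_B$
that are not interior to $B$. It is also blind: multiplying the links by
powers of $z$ only shifts the index $j$, as one sees by a change of the
interior variables that moves all the twists to $p_B$.

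If $i$ is free and both $B_i$ and $B_i'$ are good, then the two weights
\eqref{eq:weights} lie in $[T^{-2},T^2]$. Since $\omega\ne1$, the conditional
expectation of $\omega^{w_i}$ then has modulus at most $e^{-\gamma}$, for some
$\gamma=\gamma(T,\omega)>0$. Let $n_*$ be the number of such indices. By
\eqref{eq:twist},
\begin{equation}\label{eq:cancel}
|\E_\mu\chi(U(\Gamma))|\le\chi(1)\,\E_{\hat\mu}\,e^{-\gamma n_*}.
\end{equation}

\subsection{Most indices are free}

Let $n_1$ be the number of boxes touched by a long chain with $J_\alpha=0$.
If such a chain starts at $s$ and touches $B$, then $|\alpha|\ge R/8$ and
$|\alpha|\ge\dist(s,B)-2$. Hence $Y_s\ge\exp(R/16+\frac12\dist(s,B)-1)$, and
\[
n_1\le e^{1-R/16}\sum_s\lambda_sY_s,\qquad
\lambda_s:=\sum_Be^{-\dist(s,B)/2}.
\]
We have $\lambda_s\le C$ and $\sum_s\lambda_s\le Cn$. By Proposition
\ref{prop:apriori}(a) and Markov's inequality, there is $C_1$, independent of
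$R$, such that $\sum_s\lambda_sY_s\le C_1n$ outside an event of probability
$e^{-n}$. Thus, for $R$ large,
\begin{equation}\label{eq:n1}
\hat\mu(n_1>n/8)\le e^{-n}.
\end{equation}

Let $n_2$ be the number of boxes touched by an open chain with $J_\alpha=1$.
Given $(w,U)$, such chains are open independently, with probabilities at most
$2t_\alpha$. A chain of length $k$ touches at most $k+1$ boxes, and a box is
touched by at most $C(k+1)9^k$ chains of length $k$. As $9e^2\kappa<\frac12$,
we get, for $R$ large,
\[
\log\E_{\hat\mu}\bigl[e^{n_2}\,\big|\,w,U\bigr]\le
Cn\sum_{k\ge R/8}(k+1)(9e^2\kappa)^k\le\frac n{40}.
\]
Therefore,
\begin{equation}\label{eq:n2}
\hat\mu(n_2>n/8)\le e^{-n/10}.
\end{equation}

\subsection{Most boxes are good}

We first estimate the probability that a box $B$ is bad under $\P_0$. By Lemma
\ref{lem:conv}(a), $\Zb_B(1,j)\in[\frac12,\frac32]$. If $f\ge0$ is a blind
function of the links of $Q_B$, then
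\[
\E_0\bigl[\Zb_B(f,j)/\Zb_B(1,0)\bigr]=\E_0f.
\]
Indeed, the left-hand side is the integral of $f$ against the planar measure
on $Q_B$ with a twist $z^j$ at $p_B$. This twist is removed by a change of
variables along a dual path from $p_B$ to the exterior of $Q_B$. Consequently,
\begin{equation}\label{eq:EZ}
\E_0\Zb_B(f,j)\le\tfrac32\,\E_0f.
\end{equation}

By \eqref{eq:admissible}, H\"older's inequality and Proposition
\ref{prop:expmoment}, we have $\E_0e^{|\Phi_B|}\le C_R$. Hence \eqref{eq:EZ}
gives $\P_0(\Zb_B(e^{\Phi_B},j)>T)\le C_R/T$. For the lower bound, consider
the blind event $A=\{J_B^*=0\}\cup\{e^{\Phi_B}<4/T\}$. We have
\[
\Zb_B\bigl(e^{\Phi_B}J_B^*,j\bigr)\ge\frac4T\Bigl(\frac12-\Zb_B(\one_A,j)\Bigr).
\]
The right-hand side is at least $1/T$ unless $\Zb_B(\one_A,j)>\frac14$, and by
\eqref{eq:EZ} the latter event has probability at most $6\P_0(A)$. A bounded
number of cells touch $B$, so
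$\P_0(J^*_B=0)\le C\exp(-e^{R/8})$ by Proposition \ref{prop:expmoment}. Since
$z$ has finite order, only finitely many values of $j$ matter, and we conclude
that
\[
\eps:=\P_0(B\text{ is bad})\le C\exp(-e^{R/8})+C_R/T.
\]

By Proposition \ref{prop:apriori}(b), any $j$ given boxes are all bad with
probability at most $(e^{C(K)R^2}\sqrt\eps)^j$. We now fix $R$, and then $T$,
so large that \eqref{eq:n1} and \eqref{eq:n2} hold and
$e^{C(K)R^2}\sqrt\eps\le e^{-12}$. A union bound over the subsets of the set
of boxes gives
\begin{equation}\label{eq:bad}
\hat\mu(\text{more than $n/4$ boxes are bad})\le4^ne^{-3n}\le e^{-n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Outside the events in \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:bad}, we have
$n_*\ge n/2$. Thus \eqref{eq:cancel} yields
\[
|\E_\mu\chi(U(\Gamma))|\le\chi(1)\bigl(e^{-\gamma n/2}+3e^{-n/10}\bigr).
\]
This is \eqref{eq:main} with $\sigma=R^{-2}\min\{\gamma/2,1/10\}$, in the
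units chosen in Section \ref{sec:setup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The bound \eqref{eq:main} passes to the limit because $\chi$ is continuous.
Let $f$ be a continuous function of finitely many holonomies in a fixed
square. By Proposition \ref{prop:apriori}(b), we have
$|\E_\mu f|\le C(\E_0|f|^2)^{1/2}$, where $C$ depends on the square but not on
$f$. For the Wilson and the Villain actions, the finite-dimensional marginals
of $\P_0$ converge to those of the planar Yang--Mills measure \cite{Dr}.
Passing to the limit and applying the Riesz representation theorem, we obtain
the density.
\end{proof}

\section{Proof of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
(a) Expand $\nu=\sum_\pi d_\pi r_\pi\chi_\pi$ over the irreducible
representations, with dimensions $d_\pi$ and characters $\chi_\pi$. Then
$|\nu^{*k}-1|\le\sum_{\pi\ne1}d_\pi^2|r_\pi|^k$. Let $p_t$ be the heat kernel
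of $G$, and let $e^{-t\gamma_\pi}$ be its coefficients; we have $\gamma_\pi>0$
for $\pi\neq1$, as $G$ is connected. The Gaussian upper bound
$p_t(h)\le Ct^{-d/2}e^{-|h|^2/(Ct)}$, valid for $t\le1$, and the lower bound
in \eqref{eq:action} give $\nu\ge c_1p_t$ with $t=c_2\delta^2$. Hence
\[
|r_\pi|\le1-c_1(1-e^{-t\gamma_\pi}).
\]
If $t\gamma_\pi\le1$, this implies $|r_\pi|^k\le\exp(-ck\delta^2\gamma_\pi)$.
If $t\gamma_\pi>1$, it implies $|r_\pi|\le1-c$. Since
$\sum_\pi d_\pi^2r_\pi^2=\int\nu^2\le C\delta^{-d}$, we get, for
$k\delta^2\ge a_0\ge2$,
\[
|\nu^{*k}-1|\le\sum_{\pi\ne1}d_\pi^2e^{-ca_0\gamma_\pi}
+C\delta^{-d}e^{-ca_0/\delta^2}.
\]
The right-hand side tends to zero as $a_0\to\infty$, uniformly in
$\delta\le1$.

(b) Realize $G$ as a group of unitary matrices, so that $|h|\asymp\|h-1\|$.
Let $h_1,\dots,h_k$ be independent with density $\nu$. By \eqref{eq:action},
$\||h_i|\|_p\le C\sqrt p\,\delta$. By the invariance under inversion,
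$\E h_i-1=\frac12\E(h_i+h_i^{-1}-2)=O(\delta^2)$. Write
\[
h_1\cdots h_k-1=\sum_{i}h_1\cdots h_{i-1}(h_i-\E h_i)
+\sum_ih_1\cdots h_{i-1}(\E h_i-1).
\]
The first sum is a martingale. By Burkholder's inequality, whose constant is
$O(p)$, its $L^p$ norm is at most $Cp^{3/2}\sqrt k\,\delta$. The second sum is
at most $Ck\delta^2\le C\sqrt{a}\sqrt k\,\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
By Poisson summation,
\[
W_\tau(\sin^2\theta)=\frac1{\pi\tau}\sum_{j\in\Z}\hat\phi(2j/\tau)\cos2j\theta.
\]
Only the terms with $|j|<\tau/2$ are present, and $\cos2j\theta$ is a
polynomial of degree $|j|$ in $\sin^2\theta$. For $\theta\in[0,\pi/2]$, the
term $k=0$ in the definition of $W_\tau$ is comparable to
$\langle\tau\sqrt x\rangle^{-10}$, and the other terms are positive and sum to
$O(\tau^{-10})$. This proves the first two claims.

For $j\ne0$, the coefficient of $e^{2ij\theta}$ in the Fourier series of
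$\int_2^\infty W_\tau\,d\tau/\tau$ equals
\[
\int_2^\infty\hat\phi(2j/\tau)\frac{d\tau}{\pi\tau^2}
=\frac1{2\pi|j|}\int_0^\infty\hat\phi(u)\,du=\frac1{2|j|}.
\]
The function $-\log|\sin\theta|$ has the same coefficients. Both functions are
integrable, and continuous on $(0,\pi)$, so \eqref{eq:log} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Rescale $\hat B$ to the square $[0,1]^2$. This does not change $\Delta$. We
keep the letters $\delta$, $m$ and $\ell$ for the rescaled quantities. Thus
$\delta=2^{-n}\le\frac18$, the mass is bounded by a constant, $\delta m\le1$,
$\ell\in[\frac18,\frac14]$, and $B=[\frac14,\frac12)^2$. The letter $b$ still
denotes the original side of $B$. By Lemma \ref{lem:conv}(b), a lattice
rectangle $f$ of rescaled area $|f|$ satisfies
\begin{equation}\label{eq:faces}
\bigl\||U(\partial f)|\bigr\|_p\le Cbp^{3/2}|f|^{1/2}.
\end{equation}

\emph{Step 1: the choice of a gauge.} Let $\Gr_0$ be the grid whose only face
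is $[0,1]^2$. Obtain $\Gr_{j+1}$ from $\Gr_j$ by bisecting every face with a
\emph{new edge}, vertical or horizontal according to the parity of $j$. Then
$\Gr_{2n}$ is the lattice, and the edges of $\Gr_j$ have lengths comparable to
$\eps_j=2^{-j/2}$. Orient all edges to the right or upwards. For a function
$a$ on the edges of $\Gr_j$ with values in the Lie algebra, put
$\|a\|_\infty=\max_e|a(e)|/|e|$.

We extend such a function to $\Gr_{j+1}$ linearly, as follows. Each half of a
bisected edge receives half of its value, a new edge receives the mean of the
values on the two parallel sides of its face, and the other edges keep their
values. This does not increase $\|a\|_\infty$. We use the same letter for a
function and for its successive extensions.

Fix a measurable logarithm on $G$ with $|\log h|=|h|$. Off the cut locus,
which is a null set, it satisfies $\log h^{-1}=-\log h$. We define a gauge
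transformation on the vertices of $\Gr_j$, inductively in $j$, and write the
transformed holonomies of the edges as $\exp a_j(e)$. On $\Gr_0$, we make
three sides trivial, so that $\|a_0\|_\infty=|U(\partial[0,1]^2)|$. The
vertices added in $\Gr_{j+1}$ are midpoints of edges of $\Gr_j$. At the
midpoint of $e$, we choose the gauge so that both halves have holonomy
$\exp(a_j(e)/2)$, and we put $a_{j+1}=a_j(e)/2$ on them. This determines the
transformed holonomy $u$ of each new edge, and we put $a_{j+1}=\log u$ there.

Let $\mathcal F_j$ be generated by the holonomies of the edges of $\Gr_{j+1}$
other than the new ones. The gauge on $\Gr_{j+1}$ is
$\mathcal F_j$-measurable. Given $\mathcal F_j$, the holonomies of the new
edges are independent, and the density of $u$ is proportional to
$\nu'(h_-^{-1}u)\,\nu'(h_+^{-1}u)$. Here $\nu'$ is a convolution power of
$\nu$, and $h_\pm$ are the transformed holonomies of the two routes between
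the endpoints of the new edge along the boundary of the face. Put
\[
y=\tfrac12\log(h_-^{-1}h_+),\qquad\xi=\log\bigl(e^{-y}h_-^{-1}u\bigr).
\]
The conditional density of $k=e^\xi$ is proportional to
$\nu'(e^yk)\,\nu'(e^{-y}k)$. This expression is invariant under
$k\mapsto k^{-1}$, because $\nu'$ is invariant under conjugation and
inversion. Hence, given $\mathcal F_j$, \emph{the variables $\xi$ are
independent and symmetric}. Let $\xi_j$ be the function on $\Gr_{j+1}$ that
equals $\xi$ on the new edges and vanishes on the others, and let
$x_j=\|\xi_j\|_\infty$.

We have $|\xi|\le2(|h_-^{-1}u|+|h_+^{-1}u|)$, and the two terms on the right
are the sizes of the holonomies of two faces of $\Gr_{j+1}$. There are
$2^{j+1}$ faces, so \eqref{eq:faces} with the exponent $p+j$ gives
\begin{equation}\label{eq:xj}
\|x_j\|_p\le Cb\,(p+j)^{3/2}.
\end{equation}
Next, $u=h_-e^ye^\xi$. To the first order, $\log(h_-e^y)$ is the mean of
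$\log h_-$ and $\log h_+$. In this mean, the contributions of the two bisected
sides cancel. Therefore, by the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq:recursion}
a_{j+1}=a_j+\xi_j+r_j,\qquad
\|r_j\|_\infty\le C\eps_j\bigl(\|a_j\|_\infty+x_j\bigr)^2.
\end{equation}
No smallness is needed here, since all the logarithms are bounded.

Put $A=\|a_0\|_\infty+\sum_j\eps_j^{1/4}x_j$, so that
$\|A\|_p\le Cbp^{3/2}$. We claim that, if $A$ is less than a small constant,
then
\begin{equation}\label{eq:aj}
\|a_j\|_\infty\le C_1A\,\eps_j^{-1/4}\quad\text{for all }j,\qquad
\sum_j\|r_j\|_\infty\le CA^2.
\end{equation}
Indeed, if the first bound holds up to the index $j$, with $C_1=2$, then
\eqref{eq:recursion} gives
\[
\|a_{j+1}\|_\infty\le A\eps_j^{-1/4}+9CA^2\sum_i\eps_i^{1/2}
\le2A\eps_{j+1}^{-1/4}.
\]
The second bound follows from the first one.

\emph{Step 2: the size of the perturbation.} The quantity $\Theta_B(\ell)$ is
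gauge invariant, and it involves only the links within distance $\frac18$ of
$B$. We may thus compute it in the above gauge, on the unit torus obtained by
discarding the links on the top and the right sides and identifying the
opposite sides. From now on, $H$ is the operator on this torus, and $H^0$ is
its counterpart for the trivial field.

For an edge function $a$, extended to the lattice and odd under the reversal
of links, let $V[a]$ be $i$ times the operator \eqref{eq:dirac} with $\rho(U)$
replaced by $d\rho(a)$. It is Hermitian, and $\|V[a]\|\le C\|a\|_\infty$. We
have
\begin{equation}\label{eq:HV}
H=H^0+V,\qquad V=V[a_{2n}]+E,\qquad\|E\|\le C\delta\|a_{2n}\|_\infty^2.
\end{equation}

The operator $(H^0)^2$ acts on the plane wave with momentum $k$ as
multiplication by $\delta^{-2}(\sin^2\delta k_1+\sin^2\delta k_2)$. Put
$\Lambda=(1+(H^0)^2)^{1/2}$. For $r\ge1$, the spectral projection $\Pi_r$ of
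$\Lambda$ on $[1,r]$ has rank at most $Cr^2$, and its range is spanned by
plane waves. In particular, $\|\Lambda^{-3/4}\|_{S_3}\le C$, and
$\Theta^0_B(\ell)\le C\Tr\Lambda^{-10}\le C$. We measure perturbations in the
norm
\[
\tn{V}=\|\Lambda^{-1/8}V\Lambda^{-1/8}\|\le\|\Pi_rV\Pi_r\|+2r^{-1/8}\|V\|.
\]

Consider a matrix element of $V[\xi_j]$ between two normalized plane waves.
The value $\xi_f$ on the new edge of a face $f$ of $\Gr_j$ extends to a
function supported in $f$, of norm at most $C|\xi_f|/\eps_j$. As $f$ has area
$\eps_j^2$, the matrix element has the form $\sum_fl_f(\xi_f)$, with
deterministic linear functionals $l_f$ of norm at most $C\eps_j$. There are
$\eps_j^{-2}$ faces, and $|\xi_f|\le C\eps_jx_j$, so that
$\sum_f|l_f(\xi_f)|^2\le C\eps_j^2x_j^2$.

By the conditional symmetry and independence, we may insert independent random
signs in the sum. Khintchine's inequality then bounds its $L^p$ norm by
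$C\sqrt p\,\eps_j\|x_j\|_p$. Estimating $\|\Pi_rV[\xi_j]\Pi_r\|$ by the
Hilbert--Schmidt norm and taking $r=\eps_j^{-1/3}$, we get
\[
\bigl\|\,\tn{V[\xi_j]}\,\bigr\|_p\le
C\bigl(r^2\sqrt p\,\eps_j+r^{-1/8}\bigr)\|x_j\|_p
\le C\sqrt p\,\eps_j^{1/24}\|x_j\|_p.
\]
We now define
\[
Z_B=A+\sum_j\tn{V[\xi_j]}.
\]
By \eqref{eq:xj}, we have $\|Z_B\|_p\le Cbp^2$. If $Z_B\le c_*$ with $c_*$
small, then \eqref{eq:recursion}, \eqref{eq:aj} and \eqref{eq:HV} give
\begin{equation}\label{eq:Vbound}
\tn{V}\le CZ_B,\qquad\|E\|\le CZ_B^2.
\end{equation}

\emph{Step 3: the expansion of the trace.} Let
$F(\zeta)=W_{\ell/\delta}(\delta^2(\zeta^2+m^2)/16)$, so that
$\Theta_B(\ell)=\Tr[\one_BF(H)]$. Let $\mathcal C$ be the boundary of the
rectangle $|\operatorname{Re}\zeta|\le3/\delta$,
$|\operatorname{Im}\zeta|\le1$. It surrounds the spectra of $H$ and $H^0$ and
stays at distance at least $1$ from them. We claim that
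\begin{equation}\label{eq:Fbound}
|F(\zeta)|\le C\langle\zeta\rangle^{-10},\qquad\zeta\in\mathcal C.
\end{equation}
Indeed, let $\beta=\sqrt{\zeta^2+m^2}$, so that
$|\operatorname{Im}\beta|\le|\operatorname{Im}\zeta|\le1$ and
$|\delta\beta/4|\le\sqrt{11}/4<1$. Then $\theta=\arcsin(\delta\beta/4)$
satisfies $|\operatorname{Im}\theta|\le C\delta$,
$|\operatorname{Re}\theta|\le\pi/2$ and $|\theta|\ge c\delta|\beta|$. By
\eqref{eq:phi}, the term $k=0$ in the series for $W_{\ell/\delta}$ is
$O(\langle\zeta\rangle^{-10})$, and the other terms sum to $O(\delta^{10})$.
This proves \eqref{eq:Fbound}.

Put $\Res(\zeta)=(H-\zeta)^{-1}$,
$\tilde\Res(\zeta)=\Lambda^{1/8}\Res(\zeta)\Lambda^{1/8}$ and
$\tilde V=\Lambda^{-1/8}V\Lambda^{-1/8}$. A subscript $0$ will indicate the
corresponding operators for $H^0$. We have
$\|\tilde\Res_0(2i)\|_{S_3}\le C\|\Lambda^{-3/4}\|_{S_3}\le C$. If $c_*$ is
small, the Neumann series for
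$\tilde\Res=(1+\tilde\Res_0\tilde V)^{-1}\tilde\Res_0$ gives
$\|\tilde\Res(2i)\|_{S_3}\le C$. The identity
\[
\Res(\zeta)=\Res(2i)+(\zeta-2i)\Res(2i)^2+(\zeta-2i)^2\Res(2i)\Res(\zeta)\Res(2i)
\]
and the bound $\|\Res(\zeta)\|\le1$ then show that
$\|\tilde\Res(\zeta)\|_{S_3}\le C\langle\zeta\rangle^2$ on $\mathcal C$. The
same holds for $\tilde\Res_0$. Hence, in the expansion
\begin{equation}\label{eq:resolvent}
\tilde\Res=\tilde\Res_0-\tilde\Res_0\tilde V\tilde\Res_0
+\tilde\Res_0\tilde V\tilde\Res\tilde V\tilde\Res_0,
\end{equation}
the term of order $k=0,1,2$ has $S_3$ norm at most
$C\langle\zeta\rangle^{2+2k}\tn{V}^k$, for $\zeta\in\mathcal C\cup\{2i\}$.

By Cauchy's formula,
\[
\Theta_B(\ell)=-\frac1{2\pi i}\oint_{\mathcal C}(\zeta-2i)^2F(\zeta)\,
\Tr\bigl[\one_B\,\Res(2i)^2\,\Res(\zeta)\bigr]\,d\zeta .
\]
Substitute \eqref{eq:resolvent} for each of the three resolvents, and use
H\"older's inequality for the Schatten norms. By \eqref{eq:Fbound}, all the
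resulting integrands are $O(\langle\zeta\rangle^{-2})$ times the corresponding
power of $\tn V$. We obtain
\[
\Theta_B(\ell)=\Theta^0_B(\ell)+\mathcal L(V)+O(\tn{V}^2),\qquad
|\mathcal L(V)|\le C\tn{V}.
\]
The linear functional $\mathcal L$ is an integral of traces that contain a
single factor $V$, all the other factors acting as the identity on the space
of $\rho$. Therefore, $\mathcal L(V[a_{2n}])=0$ by \eqref{eq:traceless}. It
follows that $|\mathcal L(V)|=|\mathcal L(E)|\le C\|E\|$, and
\eqref{eq:Vbound} completes the proof.
\end{proof}

\end{document}
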